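\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Pref}{\mathit{Pref}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\boldsymbol{\varepsilon}}
\newcommand{\snd}[2]{\langle #1!#2\rangle}
\newcommand{\rcv}[2]{\langle #1?#2\rangle}
\newcommand{\sn}[2]{{!_{#1}}#2\,}
\newcommand{\rc}[2]{{?_{#1}}#2\,}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\exend}{\hfill$\lhd$}

\title{Reachability is Undecidable in FIFO Machines\\ Beyond Bounded Languages}
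\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reachability in FIFO machines becomes decidable when the word sent through each channel has to lie in a regular bounded language. We prove a converse that holds for all languages: if $L$ is not bounded, however sparse or irregular it may be, then reachability is undecidable for machines with four channels whose inputs are confined to $L$. We then settle the reachability problem for boundable machines, whose entire reachability set is obtained under some unknown bounded input-languages. This problem was left open by Bollig, Finkel, and Suresh. It is decidable for up to two channels and undecidable from three channels on. Finally, for any number of channels, a machine is flattable if and only if it is boundable and its reachability set is semi-linear.
\end{abstract}

\noindent\textbf{Keywords:} FIFO machines, reachability, bounded languages, underapproximation, flattability.

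\section{Introduction}

{\bf Context.} A finite-state machine with one unbounded FIFO channel can simulate a Turing machine \cite{BZ83}. Algorithms for message-passing systems therefore often explore only some of the runs. This raises two questions: which sets of runs can be explored effectively, and what can be concluded about the runs that were left out?

\paragraph{Reachability in FIFO machines.}
Many decidable restrictions limit the shape of a run, through the size of the buffers \cite{GKM07}, the number of contexts \cite{LMP08}, or tree-width \cite{MP11,AGK14}. Others limit the control flow. In a flat machine, the sequence of transitions lies in a \emph{bounded language}, that is, a subset of some $w_1^*\cdots w_n^*$ \cite{BH99,EGM12,FP20}. A machine is \emph{flattable} if such runs already produce all its reachable configurations.

\paragraph{Input-bounded FIFO machines.}
A third approach limits the \emph{input} of each channel, i.e., the word sent through it. After results on monogeneous nets \cite{MF85}, letter-bounded inputs \cite{GGLR87}, and unboundedness \cite{JJ93}, Bollig, Finkel, and Suresh \cite{BFS22} proved that reachability is decidable whenever the inputs are confined to regular bounded languages. Termination and boundedness were studied further in \cite{BFS22b}.

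Their work is part of a search for classes of languages that make reachability decidable, and one would like to know whether bounded languages are the end of that search. Among regular languages they are. A regular language that is not bounded contains a set $x\{u,v\}^*y$ with $u\ne v$ and $|u|=|v|$, so the channel can carry arbitrary bits. But this argument says nothing about languages with few words. If the input must be a prefix of the Fibonacci word or of the Thue--Morse word, the machine has no choice about the letters it sends. It cannot encode a tape, and it cannot even insert an end marker. Such languages are natural candidates for a larger decidable class.

\paragraph{Boundable FIFO machines.}
To apply their theorem to general machines, Bollig, Finkel, and Suresh call a machine \emph{boundable} if some regular bounded input-languages yield its whole reachability set. They leave open whether reachability is decidable for these machines \cite[Section~8]{BFS22}. As they observe, one can enumerate the candidate languages, but one also has to recognize when the exploration is complete.

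\paragraph{Contributions.} We prove the following.
\begin{itemize}
\item For \emph{every} language $L$ that is not bounded, reachability under input-language $L$ is undecidable, already with four channels (Theorem~\ref{thm:main}). We assume no closure, pumping, or effectiveness property of $L$, and one reduction serves all languages over a given alphabet.
\item Consequently, boundedness is the exact criterion for decidability among context-free languages, Petri net languages, and prefix sets of infinite words (Corollary~\ref{cor:dich}).
\item Reachability for boundable machines is decidable with at most two channels (Theorem~\ref{thm:two}) and undecidable with three (Theorem~\ref{thm:three}). The same threshold applies to recognizing that the exploration is complete.
\item A FIFO machine is flattable if and only if it is boundable and has a semi-linear reachability set (Theorem~\ref{thm:flat}).
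\end{itemize}

Two earlier results are similar in spirit to the first one. Hopcroft \cite{Hop69} showed that, for a fixed context-free language $L$, it is decidable whether a given grammar generates all words of $L$ exactly when $L$ is bounded. Zetzsche, Kuske, and Lohrey \cite{ZKL17} showed that any non-regular language generates the arithmetical hierarchy under rational transductions and Boolean operations. Our proofs use the argument of Morse and Hedlund on special factors \cite{MH38}, the counter encoding of \cite{BFS22}, Leroux's flattability theorem \cite{Ler13}, and the weak evaluation of polynomials due to Rabin and Hack \cite{Hack76}.

\paragraph{Plan.} Section~\ref{sec:prel} fixes notation and states the results we rely on. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:flat} compares boundable with flattable machines and treats two channels, and Section~\ref{sec:three} treats three. Section~\ref{sec:concl} lists what remains open.

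\section{Preliminaries}\label{sec:prel}

\subsection*{Words and Languages.}
Let $\Sigma$ be a finite alphabet. We write $\Pref(L)$ for the set of prefixes of words of $L$, and use the same notation for the finite prefixes of an infinite word. A language $L\subseteq\Sigma^*$ is \emph{bounded} if $L\subseteq w_1^*\cdots w_n^*$ for some non-empty words $w_1,\dots,w_n$. Finite languages are bounded. Boundedness is preserved by subsets, finite unions, concatenation, morphisms, and $\Pref$.

For a tuple $\mathbf v=(v_1,\dots,v_r)$ of non-empty words and $e\in\N^r$, we put $\mathbf v^e=v_1^{e_1}\cdots v_r^{e_r}$. For a non-empty word $w$, we let $w[s;x]$ be the factor of $w^\omega$ of length $x$ that starts at position $s$. Positions are numbered from $0$.

\subsection*{Semi-Linear Sets.}
A subset of $\N^r$ is \emph{semi-linear} if it is a finite union of sets $b+\N p_1+\dots+\N p_m$ with $b,p_1,\dots,p_m\in\N^r$. These are, effectively, the sets definable in Presburger arithmetic \cite{GS66}. By Parikh's theorem \cite{Par66}, the vectors of letter counts of a context-free language form an effectively semi-linear set.

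A language is \emph{bounded semi-linear} if it equals $\{\mathbf v^e\mid e\in S\}$ for a tuple $\mathbf v$ and a semi-linear set $S$. Such languages are closed under finite union, by concatenating the tuples. The next fact is standard.

\begin{lem}\label{lem:eq}
For tuples $\mathbf u$ and $\mathbf v$, the set $\{(e,f)\mid \mathbf u^e=\mathbf v^f\}$ is effectively semi-linear. Hence, inclusion between bounded semi-linear languages is decidable.
\end{lem}
\begin{proof}
Take the product of automata for $u_1^*\cdots u_r^*$ and $v_1^*\cdots v_s^*$. Let it output a letter $\alpha_i$ whenever it completes a copy of $u_i$, and a letter $\beta_j$ whenever it completes a copy of $v_j$. The output language is regular, and its letter counts form the set in question. Inclusion is then expressed by a Presburger sentence.
\end{proof}

\subsection*{FIFO Machines.}
A \emph{FIFO machine} $M=(Q,\Ch,\Sigma,T,q_0)$ has finitely many control states $Q$, channels $\Ch$, and transitions $T$. Each transition leads from one control state to another and carries an \emph{action} $\snd ca$ or $\rcv ca$, where $c\in\Ch$ and $a\in\Sigma$. A \emph{configuration} consists of a control state and one word per channel. The action $\snd ca$ appends $a$ to channel $c$. The action $\rcv ca$ removes the first letter of channel $c$, which must be $a$. \emph{Runs} start in $(q_0,\emp)$, where all channels are empty, and $\Reach_M$ is the set of configurations they reach. In \cite{BFS22} the channels have disjoint alphabets, which amounts to a renaming.

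The \emph{input} of a channel in a run is the word sent through it. For a tuple $\LL=(L_c)_{c\in\Ch}$ of languages, $\Reach_M(\LL)$ is the set of configurations reached by runs in which the input of every channel $c$ belongs to $L_c$. We write $\Reach_M(L)$ if all $L_c$ equal $L$.

\begin{thm}[\cite{BFS22}]\label{thm:bfs}
Given $M$, a tuple $\LL$ of regular bounded languages, and a configuration $s$, it is decidable whether $s\in\Reach_M(\LL)$.
\end{thm}

We describe machines by \emph{edges} $p\xrightarrow{X}q$, where $X$ is a regular set of non-empty action sequences. Such an edge stands for an automaton for $X$ that is entered from $p$ and left to $q$. Its inner states are fresh, and each of them lies on a path from $p$ to $q$.

We identify a configuration with the word $q\,u_1\$\cdots\$u_k$ that lists its control state and its channel contents. A set of configurations is \emph{semi-linear} if it is a bounded semi-linear language.

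\begin{thm}[\cite{BH99}]\label{thm:bh}
For all $\tau_1,\dots,\tau_k\in T^+$, the configurations that are reached along transition sequences from $\tau_1^*\cdots\tau_k^*$ form a semi-linear set.
\end{thm}

\subsection*{Counter Machines.}
A \emph{counter machine} has finitely many control states and counters over $\N$, initially zero. A transition increments a counter, decrements a positive counter, tests a counter for zero, or leaves the counters alone. With two counters, it is undecidable whether a given control state is reachable \cite{Min67}. A \emph{VASS} is a counter machine without zero tests. A \emph{Petri net language} is the set of words accepted, in a final state with all counters zero, by a VASS whose transitions are labeled with letters or $\eps$.

\begin{thm}\label{thm:vass}
\leavevmode
\begin{enumerate}
\item \textup{\cite{LS04,BFGHM15}} In a VASS with two counters, the reachability relation between any two control states is effectively semi-linear.
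\item \textup{\cite{Ler13}} For every semi-linear set $S$ of reachable configurations of a VASS, there is a bounded language $W$ of transition sequences such that each element of $S$ is reached along a word of $W$.
\end{enumerate}
\end{thm}

The second item is proved in \cite{Ler13} for systems without control states. It carries over by the usual encoding of control states in counters.

\section{The Input-Restricted Reachability Problem}\label{sec:main}

\begin{defi}
Fix a language $L\subseteq\Sigma^*$. The \emph{$L$-reachability problem} takes a FIFO machine $M$ over $\Sigma$ and a configuration $s$, and asks whether $s\in\Reach_M(L)$.
\end{defi}

\begin{thm}\label{thm:main}
If $L$ is not bounded, then $L$-reachability is undecidable for FIFO machines with four channels.
\end{thm}

A single channel confined to $L$ may be unable to carry a marker. But two channels that are at different places in $L$ can agree for a while and then disagree, and the first disagreement can serve as a marker. We first show that every non-bounded language offers enough disagreements at the right distances. We then turn a pair of channels into a counter with zero tests.

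\subsection*{Forks in Non-Bounded Languages.}
A word $z$ \emph{forks at $m\in\N$} if it has two factors $ua$ and $ub$, where $|u|=m$ and $a,b$ are different letters. In other words, it has a right special factor of length $m$. Passing to suffixes of $u$, we see that $z$ then forks at every $m'\le m$. Let $F_m$ be the set of words that fork at $m$. A word with a factor in $F_m$ is itself in $F_m$.

\begin{lem}\label{lem:fork}
If $L$ is not bounded, then for all $m\ge0$ and $t\ge 1$ it contains a word $z_1\cdots z_t$ with $z_1,\dots,z_t\in F_m$.
\end{lem}
\begin{proof}
We first show that $N=\Sigma^*\setminus F_m$ is bounded, following \cite{MH38}. Let $h=|\Sigma|^m$, and let $z\in N$ have length at least $h+m$. Two of its length-$m$ factors at positions $0,\dots,h$ are equal, say those at positions $i<j$. In $z$, each factor of length $m$ determines the letter after it. By induction, the letters at positions $i+l$ and $j+l$ are therefore equal whenever the latter exists. So $z\in\Pref(xy^*)$ for some words $x$ and $y\ne\eps$ with $|xy|\le h$. There are finitely many such pairs $(x,y)$ and finitely many words shorter than $h+m$. Hence $N$ is bounded.

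Now take any word $z$, and cut off its shortest prefix in $F_m$ repeatedly, for as long as there is one. Each piece lies in $N\Sigma$, and the remainder lies in $N$. If we obtain at least $t$ pieces, then $z\in (F_m)^t$, because everything after the $t$-th piece can be attached to it. Otherwise $z$ belongs to $\bigcup_{j<t}(N\Sigma)^jN$. This union is bounded, so it does not contain $L$.
\end{proof}

\subsection*{Two Channels as a Counter.}
Let $\CS$ be a machine with two counters, control states $Q$, initial state $q_0$, and target state $q_f$, in which every transition increments, decrements, or tests a counter. We may assume that no transition enters $q_0$, and that every run to $q_f$ ends with a zero test on each of the two counters.

We build a FIFO machine $M_\CS$ with channels $c_1,d_1,c_2,d_2$. The value of counter $k$ will be the length of a word that is held by both $c_k$ and $d_k$. While these channels are empty, either of them can \emph{skip} a letter, using a sequence from
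\[
\mathsf{Skip}_k=\{\snd ca\rcv ca\mid c\in\{c_k,d_k\},\ a\in\Sigma\}.
\]
The machine $M_\CS$ has an edge labeled $\mathsf{Skip}_1\cup\mathsf{Skip}_2$ from $q_0$ to itself. Every transition of $\CS$ on counter $k$ becomes an edge between the same control states, labeled as follows:
\begin{align*}
\text{increment:}&\quad \{\snd{c_k}{a}\snd{d_k}{a}\mid a\in\Sigma\},\\
\text{decrement:}&\quad \{\rcv{c_k}{a}\rcv{d_k}{a}\mid a\in\Sigma\},\\
\text{zero test:}&\quad \{\snd{c_k}{a}\snd{d_k}{b}\rcv{c_k}{a}\rcv{d_k}{b}\mid a,b\in\Sigma,\ a\ne b\}\cdot\mathsf{Skip}_k^* .
\end{align*}
Note that $M_\CS$ depends on $\Sigma$ but not on $L$.

\begin{exa}
Let $L$ be the set of prefixes of the Fibonacci word $abaababa\ldots$, which has the factors $baa$ and $bab$. Suppose that $\CS$ increments counter $1$ twice, decrements it twice, and tests it. To simulate this, $c_1$ first skips $a$, and $d_1$ skips $abaa$. The increments send $ba$ to both channels, and the decrements remove it. The test sends $a$ to $c_1$ and $b$ to $d_1$, and receives these letters. The two inputs are $abaa$ and $abaabab$, and both are in $L$.\exend
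\end{exa}

\subsection*{Relation between Counter Machine and FIFO Machine.}

\begin{prop}\label{prop:sim}
Let $L\subseteq\Sigma^*$ be any language that is not bounded. The following are equivalent:
\begin{enumerate}
\item[(a)] $\CS$ reaches $q_f$;
\item[(b)] $M_\CS$ reaches $(q_f,\emp)$ by a run in which all four channels have the same input $z\in L$;
\item[(c)] $M_\CS$ reaches the control state $q_f$ by some run, with no restriction on the inputs.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly, (b) implies (c).

\smallskip
\emph{(c) implies (a).} We prove the following by induction on the number of edges taken. Whenever a run of $M_\CS$ is in a state $q\in Q$, the channels $c_k$ and $d_k$ hold the same word $v_k$, and $\CS$ reaches $q$ with counter values $(|v_1|,|v_2|)$.

In $q_0$, all channels are empty, and skipping leaves them empty. Increments and decrements clearly preserve the claim. In a zero test, the two sends produce the contents $v_ka$ and $v_kb$. The two receptions require these words to begin with different letters, which forces $v_k=\eps$. So the test succeeds in $\CS$ as well. Both channels are then empty, and they stay so during the subsequent skips.

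\smallskip
\emph{(a) implies (b).} Fix a run of $\CS$ to $q_f$, with $m$ increments and $t$ zero tests in total. By Lemma~\ref{lem:fork}, there is a word $z=z_1\cdots z_t\in L$ whose factors $z_i$ all fork at $m$.

Consider counter $k$, and let $r\le t$ be the number of tests on it. The last operation on this counter is a test, so its operations split into $r$ \emph{epochs}, each ending with a test. Let $m_i\le m$ be the number of increments in epoch $i$. Since $z_i$ forks at $m_i$, it has factors $u_ia_i$ and $u_ib_i$ with $|u_i|=m_i$ and $a_i\ne b_i$. This gives two factorizations of the same word:
\[
z=x_0\,(u_1a_1)\,x_1\cdots(u_ra_r)\,x_r=y_0\,(u_1b_1)\,y_1\cdots(u_rb_r)\,y_r .
\]
We follow the run of $\CS$ in $M_\CS$, making these choices.
\begin{itemize}
\item In state $q_0$, channel $c_k$ skips $x_0$ and channel $d_k$ skips $y_0$.
\item The increments of epoch $i$ send the successive letters of $u_i$.
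\item Each decrement receives the common first letter of $c_k$ and $d_k$.
\item The test that ends epoch $i$ uses the letters $a_i$ and $b_i$. Then $c_k$ skips $x_i$ and $d_k$ skips $y_i$.
\end{itemize}
Between edges, both channels hold the same word, whose length is the value of counter $k$. Hence every step is enabled. The two counters use disjoint channels, so their choices do not interfere. At the end, all channels are empty and each has had input $z$.
\end{proof}

The statement $(q_f,\emp)\in\Reach_{M_\CS}(L)$ is implied by (b) and implies (c). It is thus equivalent to (a), which proves Theorem~\ref{thm:main}.

\begin{rem}
The same argument applies to every problem that lies between (b) and (c). Undecidability therefore persists for control-state reachability, for inputs in $\Pref(L)$, and for restrictions on the words received instead of the words sent. It also persists if all channels are required to carry the same word.
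\end{rem}

\subsection*{Exact Criteria.}
Boundedness alone cannot guarantee decidability, since a subset of $a^*$ may itself be undecidable. For the following families, it does.

\begin{cor}\label{cor:dich}
\leavevmode
\begin{enumerate}
\item If $L$ is context-free or a Petri net language, then $L$-reachability is decidable if and only if $L$ is bounded.
\item If $\xi$ is an infinite word, then $\Pref(\xi)$-reachability is decidable if and only if $\xi$ is ultimately periodic.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By Theorem~\ref{thm:main}, it remains to treat $L\subseteq w_1^*\cdots w_n^*$. If $L$ is context-free, then it is bounded semi-linear \cite{GS64,GS66}. It is then a Petri net language: a VASS generates the exponents in its counters and spells out the word.

So let a VASS accept $L$. For each channel $c$ of $M$, we run a private copy of this VASS on the letters sent through $c$. Its control state is stored in the control state of the machine, and its counters are stored in new channels with a one-letter alphabet. Now $s\in\Reach_M(L)$ if and only if the enlarged machine reaches $s$ with all copies in a final state and all new channels empty. In such a run, the old channels have inputs in $w_1^*\cdots w_n^*$ and the new ones have unary inputs. Thus Theorem~\ref{thm:bfs} applies.

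(2) If $\xi$ is ultimately periodic, then $\Pref(\xi)$ is regular and bounded. Conversely, suppose that the problem is decidable. By Theorem~\ref{thm:main}, we have $\Pref(\xi)\subseteq w_1^*\cdots w_n^*$ for suitable words. Choose exponents for each prefix of $\xi$. On an infinite set of prefixes and for some $l$, the first $l-1$ exponents are constant and the $l$-th is unbounded. Then $\xi=w_1^{e_1}\cdots w_{l-1}^{e_{l-1}}w_l^\omega$.
\end{proof}

\section{Boundable and Flattable Machines}\label{sec:flat}

We now keep bounded languages and ask what they reveal about unrestricted runs.

\begin{defi}
Let $\LL$ be a tuple of regular bounded languages. As in \cite{BFS22}, a FIFO machine $M$ is \emph{$\LL$-boundable} if $\Reach_M=\Reach_M(\LL)$, and \emph{boundable} if it is $\LL$-boundable for some $\LL$. It is \emph{flattable} if there are $\tau_1,\dots,\tau_k\in T^+$ such that every reachable configuration is reached along a word of $\tau_1^*\cdots\tau_k^*$.
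\end{defi}

\begin{thm}\label{thm:flat}
A FIFO machine is flattable if and only if it is boundable and its reachability set is semi-linear.
\end{thm}

\begin{thm}\label{thm:two}
For FIFO machines $M$ with at most two channels, the following hold.
\begin{enumerate}
\item For every tuple $\LL$ of regular bounded languages, $\Reach_M(\LL)$ is effectively semi-linear.
\item Given $M$ and $\LL$, it is decidable whether $M$ is $\LL$-boundable.
\item If $M$ is boundable, then it is flattable, and $\Reach_M$ can be computed from $M$ alone. In particular, reachability is decidable for boundable machines.
\end{enumerate}
\end{thm}

Both proofs use a variant of the counter encoding of \cite{BFS22}, which we give in full.

\subsection*{Encoding by Counters.}
For a tuple $\mathbf w=(w_1,\dots,w_n)$ of non-empty words, let
\[
P_{\mathbf w}=\Pref(w_1^*)\cdots\Pref(w_n^*).
\]
This language is regular and bounded, and any finitely many bounded languages are contained in a common $P_{\mathbf w}$. Hence $M$ is boundable if and only if $\Reach_M=\Reach_M(P_{\mathbf w})$ for some $\mathbf w$.

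The counter machine $\CS_{M,\mathbf w}$ has a counter $x_{c,l}$ for each channel $c$ and each $1\le l\le n$. Its control state stores a control state of $M$ and, for each channel $c$, a \emph{send pointer} $(i_c,r_c)$ and a \emph{receive pointer} $(j_c,s_c)$. They satisfy $1\le j_c\le i_c\le n$, $0\le r_c<|w_{i_c}|$, and $0\le s_c<|w_{j_c}|$. All pointers start at $(1,0)$. Omitting the index $c$ on pointers, the moves for channel $c$ are:
\begin{itemize}
\item take a transition of $M$ labeled $\snd ca$ with $a=w_i[r;1]$, increment $x_{c,i}$, and advance $r$ by one modulo $|w_i|$;
\item take a transition of $M$ labeled $\rcv ca$ with $a=w_j[s;1]$, decrement $x_{c,j}$, and advance $s$ by one modulo $|w_j|$;
\item if $i<n$, \emph{switch} the send pointer to $(i+1,0)$;
\item if $j<i$, test $x_{c,j}$ for zero and \emph{switch} the receive pointer to $(j+1,0)$.
\end{itemize}
A control state $\kappa$ and a counter valuation $x$ represent a configuration $\sem{\kappa,x}$ of $M$. Its control state is the one stored in $\kappa$, and its channel $c$ holds
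\[
w_j[s;x_{c,j}]\;w_{j+1}[0;x_{c,j+1}]\cdots w_n[0;x_{c,n}] .
\]

\begin{lem}\label{lem:enc}
Erasing the switches maps the runs of $\CS_{M,\mathbf w}$ onto the runs of $M$ with all inputs in $P_{\mathbf w}$. A run to $(\kappa,x)$ is mapped to a run to $\sem{\kappa,x}$.
\end{lem}
\begin{proof}
Along a run of $\CS_{M,\mathbf w}$, the following invariant holds for each channel.
\begin{itemize}
\item The word sent so far is $p_1\cdots p_i$, with $p_l\in\Pref(w_l^*)$ and $|p_i|\equiv r \pmod{|w_i|}$.
\item The word received so far is $p_1\cdots p_{j-1}p$, where $p$ is a prefix of $p_j$ and $|p|\equiv s\pmod{|w_j|}$.
\item We have $x_{c,j}=|p_j|-|p|$ and $x_{c,l}=|p_l|$ for $j<l\le i$. The other counters of $c$ are zero.
\end{itemize}
Each of the four moves preserves the invariant. When a receive move is enabled, we have $x_{c,j}>0$, so the channel does begin with $w_j[s;1]$. We thus obtain a run of $M$ to $\sem{\kappa,x}$.

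Conversely, take a run of $M$ and factorize each input as $p_1\cdots p_n$ with $p_l\in\Pref(w_l^*)$. Switch the send pointer up to $l$ just before the first letter of $p_l$ is sent. Switch the receive pointer up to $l$ just before this letter is received. At that moment, the letter has been sent and all of $p_1\cdots p_{l-1}$ has been received. So $i\ge l$, and the zero tests succeed.
\end{proof}

\begin{lem}\label{lem:dec}
Fix $\kappa$. If $X$ is a semi-linear set of valuations, then $\{\sem{\kappa,x}\mid x\in X\}$ is effectively semi-linear. Moreover, $\{(x,e)\mid\sem{\kappa,x}=\mathbf v^e\}$ is semi-linear for every tuple $\mathbf v$.
\end{lem}
\begin{proof}
Distinguish finitely many cases according to the residue of each $x_{c,l}$ modulo $|w_l|$. Within one case, $w_l[s;x_{c,l}]$ consists of $\lfloor x_{c,l}/|w_l|\rfloor$ copies of $w_l[s;|w_l|]$ followed by a fixed word. Hence $\sem{\kappa,x}=\mathbf u^{f(x)}$ for a fixed tuple $\mathbf u$ and a Presburger-definable map $f$. This gives the first claim, and Lemma~\ref{lem:eq} gives the second.
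\end{proof}

\subsection*{Flattability.}
\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Suppose that $\tau_1^*\cdots\tau_k^*$ witnesses flattability. Projecting it to the letters sent through each channel gives regular bounded languages that witness boundability. The reachability set is semi-linear by Theorem~\ref{thm:bh}.

Conversely, suppose that $\Reach_M=\Reach_M(P_{\mathbf w})=\{\mathbf v^e\mid e\in S\}$ with $S$ semi-linear. Let $V$ be the VASS obtained from $\CS_{M,\mathbf w}$ by dropping the zero tests from the switches. A counter $x_{c,l}$ is never changed once $j_c>l$. So a run of $V$ is a run of $\CS_{M,\mathbf w}$ exactly if, at its end, $x_{c,l}=0$ for all $c$ and all $l<j_c$. For a control state $\kappa$, let $D_\kappa$ be the set of pairs $(x,e)$ such that $x$ satisfies this condition and $\sem{\kappa,x}=\mathbf v^e$. It is semi-linear by Lemma~\ref{lem:dec}.

We extend $V$ by counters for $e$ and by a new control state $\mathit{end}$. For each $\kappa$ and each linear component of $D_\kappa$, we add a branch from $\kappa$ to $\mathit{end}$. It applies the base once and the periods any number of times, where applying $(x',e')$ means subtracting $x'$ and adding $e'$. A run to $(\mathit{end},\mathbf 0,e)$ is then precisely a run of $V$ to some $(\kappa,x)$ with $(x,e)\in D_\kappa$, followed by such a branch.

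By Lemma~\ref{lem:enc}, all configurations $(\mathit{end},\mathbf 0,e)$ with $e\in S$ are reachable. By Theorem~\ref{thm:vass}(2), they are reached along a bounded language $W$ of transition sequences. Apply to $W$ the morphism that erases switches and branch transitions, and maps every other move to the underlying transition of $M$. The image is bounded. By Lemma~\ref{lem:enc}, it contains a run to $\mathbf v^e$ for every $e\in S$.
\end{proof}

\subsection*{Machines with Two Channels.}
\begin{proof}[Proof of Theorem~\ref{thm:two}]
Adding an unused channel if necessary, we assume that there are exactly two.

\smallskip
(1) We first consider $\Reach_M(P_{\mathbf w})$. A run of $\CS_{M,\mathbf w}$ contains at most $4(n-1)$ switches. They cut it into \emph{phases}, during which all indices $i_c$ and $j_c$ are constant. We claim that the relation between the valuations at the two ends of a phase, for given control states, is effectively semi-linear.

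If $i_c=j_c$ for both channels, then the phase changes only two counters and performs no test. The claim then follows from Theorem~\ref{thm:vass}(1).

Otherwise, at most one counter is both incremented and decremented during the phase. Call it $y$, choosing any counter if there is none. The other counters are monotone, so they stay non-negative as soon as they are non-negative at both ends. Take fresh letters $\iota$ and $o$, and consider the words $\iota^g\sigma o^h$ such that $\sigma$ is a switch-free path between the given control states that takes $y$ from $g$ to $h$ without making it negative. They form a one-counter language, which is context-free. The letter counts of $\sigma$ determine its effect on the other counters, so the claim follows from Parikh's theorem.

Composing boundedly many phases and switches, we compute a semi-linear set of reachable valuations for each control state. By Lemmas~\ref{lem:enc} and~\ref{lem:dec}, the set $\Reach_M(P_{\mathbf w})$ is effectively semi-linear, separately for each control state of $M$.

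For a general tuple $\LL$, choose $\mathbf w$ such that $P_{\mathbf w}$ contains all $L_c$. Apply the above to the product of $M$ with finite automata that check the inputs against $\LL$. Then keep the control states in which all these automata accept, and project them to $M$.

\smallskip
(2) Let $\LL'=(L_c\cup L_c\Sigma)_{c\in\Ch}$, which is again regular and bounded. The set $\Reach_M(\LL')$ contains all successors of configurations in $\Reach_M(\LL)$, and it is contained in $\Reach_M$. Hence $M$ is $\LL$-boundable if and only if
\[
(q_0,\emp)\in\Reach_M(\LL)\quad\text{and}\quad\Reach_M(\LL')\subseteq\Reach_M(\LL).
\]
Both conditions are decidable by (1) and Lemma~\ref{lem:eq}.

\smallskip
(3) Enumerate the tuples $\mathbf w$ until (2) confirms that $\Reach_M=\Reach_M(P_{\mathbf w})$, and compute this set by (1). Since it is semi-linear, $M$ is flattable by Theorem~\ref{thm:flat}.
\end{proof}

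\section{Boundable Machines with Three Channels}\label{sec:three}

\begin{thm}\label{thm:three}
Reachability and control-state reachability are undecidable for boundable FIFO machines with three channels and two letters.
\end{thm}

This is a statement about a promise problem, so the reduction must produce a boundable machine for \emph{every} instance. Our machine contains one loop, the \emph{checker}, that multiplies exactly and whose inputs are not bounded. All configurations from which the checker fails are also generated directly, with bounded inputs. If the checker ever succeeds, one finite run unlocks a generator for all its configurations. In either case, bounded inputs suffice.

We reduce from the following form of Hilbert's tenth problem. An instance is a finite system $E$ of linear equations, with coefficients and constants in $\N$, in unknowns $x_k$ and $z_{kl}$ for $1\le k,l\le d$. It is \emph{solvable} if it has a solution over $\N$ in which $z_{kl}=x_kx_l$ for all $k,l$. Solvability is undecidable by Matiyasevich's theorem \cite{Mat70}: a polynomial equation takes this form once each subterm is named by an unknown.

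\subsection*{Generating Configurations.}
The alphabet is $\{a,\#\}$ and the channels are $1,2,3$. We abbreviate $\snd kx$ by ${!_k}x$ and $\rcv kx$ by ${?_k}x$. For $i,j,b,n\in\N$, we write $[i,j,b,n]$ for the channel contents
\[
(\,a^i\#a^j,\ \ a^n,\ \ a^b\#\,).
\]
A \emph{module} is a regular set of non-empty action sequences for which there is a uniform bound on the number of letters $\#$ sent. A \emph{weak formula} is an existentially quantified conjunction of linear equations over $\N$ and of inequalities $x\le y\cdot z$ between variables.

\begin{lem}\label{lem:gen}
From a weak formula $\Phi(i,j,b,n)$, one can construct a module $G_\Phi$ with the following property. Its complete executions from empty channels end exactly in the contents $[i,j,b,n]$ that satisfy $\Phi$.
\end{lem}
\begin{proof}
We store a list of \emph{registers} $(v_1,\dots,v_m)$ in channel~3, as the word $a^{v_1}\#\cdots a^{v_m}\#$. Channels 1 and 2 are empty between operations. For $\sigma\in\{{!_1}a,{!_2}a\}^*$ and $k\in\{1,2,3\}$, define
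\begin{align*}
\mathsf{New}&=(\sn3a)^*\,\sn3\#,\\
\mathsf{Rot}(\sigma)&=(\rc3a\sn3a\sigma)^*\,\rc3\#\sn3\#,\\
\mathsf{Del}_k&=(\rc ka)^*\,\rc k\#,\\
\mathsf{Clear}&=\sn1\#\mathsf{Del}_1\;\sn2\#\mathsf{Del}_2,\\
\mathsf{Eq}&=\sn1\#\sn2\#(\rc1a\rc2a)^*\,\rc1\#\rc2\#,\\
\mathsf{Mul}&=\bigl(\rc3a(\rc1a\sn2a\sn3a)^*\,(\rc2a\sn1a)^*\bigr)^*\,\rc3\#\sn3\#\mathsf{Clear}.
\end{align*}
No $\#$ is sent under a star, so these sets and their concatenations are modules.

The module $\mathsf{New}$ appends a register with an arbitrary value, and $\mathsf{Del}_3$ deletes the first register. The module $\mathsf{Rot}(\sigma)$ moves the first register to the end of the list, and executes $\sigma$ once for each unit of its value. If channels 1 and 2 hold words in $a^*$, then $\mathsf{Clear}$ empties them. In the same situation, $\mathsf{Eq}$ can be completed exactly if the two words have the same length, and it empties the channels too.

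\emph{Linear equations.} A sequence of $m$ rotations restores the list. With suitable words $\sigma$, and some further sends for the constants, it puts the values of the two sides of a given equation into channels 1 and 2. Then $\mathsf{Eq}$ checks the equation.

\emph{Inequalities.} Suppose that channel 1 holds $a^x$, channel 2 is empty, and the first register has value $y$. In a complete execution of $\mathsf{Mul}$, the outer loop is taken exactly $y$ times. Throughout this loop, channels 1 and 2 together hold $x$ letters between iterations of the inner loops. So each round sends at most $x$ letters to channel~3. Every number from $0$ to $x$ is possible in each round, by moving that many letters to channel 2 and back. Thus $\mathsf{Mul}$ removes the first register, appends one with an arbitrary value $z\le xy$, and empties channels 1 and 2.

To check $v_h\le v_k\cdot v_l$, append a register $y$ and check $y=v_l$. Put $a^{v_k}$ into channel 1 by rotating the whole list. Rotate $m$ more times, so that $y$ comes first, and apply $\mathsf{Mul}$. The list is now $(v_1,\dots,v_m,z)$. Check $z=v_h$, rotate $m$ times, and delete $z$. This can be completed exactly if the inequality holds, and it restores the list.

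\emph{The module $G_\Phi$.} Create one register for each of the $m$ variables of $\Phi$, the first four being $i,j,n,b$ in this order. Check all conjuncts. Then execute
\[
\mathsf{Rot}({!_1}a)\;\sn1\#\;\mathsf{Rot}({!_1}a)\;\mathsf{Rot}({!_2}a)\;\mathsf{Rot}(\eps)\;(\mathsf{Del}_3)^{m-1}.
\]
After the four rotations, $b$ is the last register, so it is the only one that survives. The resulting contents are $[i,j,b,n]$.
\end{proof}

\subsection*{The Reduction.}
Put $\rho(i,j,b)=i+(i+j)\,b$. We use Lemma~\ref{lem:gen} three times.
\begin{itemize}
\item $G_{\mathrm{all}}$ generates all contents $[i,j,b,n]$.
\item $G_{\mathrm{safe}}$ generates those with $n<\rho(i,j,b)$. This condition is expressed by the weak formula
\[
\exists y,z,t:\quad y=i+j\ \wedge\ z\le y\cdot b\ \wedge\ n+1+t=i+z .
\]
\item $G_E$ generates those for which there are $x_k,z_{kl}$ that satisfy $E$ and
\[
z_{kl}\le x_k\cdot x_l\ \text{ for all $k,l$},\qquad i=0,\qquad j=b=\sum_k x_k,\qquad n=\sum_{k,l}z_{kl}.
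\]
\end{itemize}
The contents generated by $G_E$ satisfy $n\le(\sum_kx_k)^2=\rho(i,j,b)$, with equality exactly when $z_{kl}=x_kx_l$ for all $k,l$. Therefore,
\begin{equation}\label{eq:solv}
\text{$G_E$ generates some $[i,j,b,n]$ with $n\ge\rho(i,j,b)$}\iff\text{$E$ is solvable.}
\end{equation}

The machine $M_E$ has three \emph{main} states $q_0,p,q_f$, of which $q_0$ is initial, and six edges:
\[
q_0\xrightarrow{G_E}p,\qquad q_0\xrightarrow{G_{\mathrm{safe}}}p,\qquad p\xrightarrow{\alpha}p,\qquad p\xrightarrow{\beta}p,\qquad p\xrightarrow{\gamma}q_f,\qquad q_f\xrightarrow{G_{\mathrm{all}}}p .
\]
The modules $\alpha,\beta,\gamma$ form the checker. The following table defines them. It also gives the condition under which each can be completed from $[i,j,b,n]$, and the resulting contents.
\[
\begin{array}{lll}
\toprule
\text{Module}&\text{Condition}&\text{Result}\\
\midrule
\alpha=\rc1a\sn1a\rc2a& i\ge1,\ n\ge1&[i-1,\,j+1,\,b,\,n-1]\\
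\beta=\rc1\#\sn1\#\rc3a& i=0,\ b\ge1&[j,\,0,\,b-1,\,n]\\
\gamma=\rc1\#\rc3\#\mathsf{Clear}& i=0,\ b=0&\emp\\
\bottomrule
\end{array}
\]
By induction on runs, the channels are empty in $q_0$ and in $q_f$, and they hold some $[i,j,b,n]$ in $p$.

\begin{lem}\label{lem:check}
The modules $\alpha$ and $\beta$ preserve $n-\rho(i,j,b)$. From $(p,[i,j,b,n])$, the checker can reach $q_f$ if and only if $n\ge\rho(i,j,b)$.
\end{lem}
\begin{proof}
The module $\alpha$ lowers both $n$ and $\rho$ by one. The module $\beta$ changes neither, since $\rho(0,j,b)=jb=\rho(j,0,b-1)$. The module $\gamma$ requires $\rho=0$, and hence $n\ge\rho$. This proves the first claim and the ``only if'' direction.

Now assume $n\ge\rho$. If $i\ge1$, then $n\ge1$ and $\alpha$ applies. If $i=0$ and $b\ge1$, then $\beta$ applies. Both decrease $(b,i)$ lexicographically. We thus arrive at $i=b=0$, where $\gamma$ applies.
\end{proof}

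\begin{prop}\label{prop:red}
The machine $M_E$ reaches $q_f$ if and only if $E$ is solvable. In both cases, $M_E$ is boundable.
\end{prop}
\begin{proof}
Up to its first visit of $q_f$, a run executes $G_E$ or $G_{\mathrm{safe}}$ and then the checker. So the first claim follows from Lemma~\ref{lem:check} and~\eqref{eq:solv}.

For the second claim, let $K$ bound the number of letters $\#$ sent in any word of the six modules. We first show that, for some $h\in\N$, each reachable configuration with a main state is reached by a run that sends at most $h+K$ letters $\#$.

\emph{Case (1): $E$ is not solvable.} Then $q_f$ is unreachable. By~\eqref{eq:solv} and Lemma~\ref{lem:check}, every reachable configuration $(p,[i,j,b,n])$ satisfies $n<\rho(i,j,b)$. It is therefore reached by one execution of $G_{\mathrm{safe}}$, and we can take $h=0$.

\emph{Case (2): $E$ is solvable.} Fix one run to $(q_f,\emp)$, and let $h$ be the number of letters $\#$ it sends. Extending this run by one execution of $G_{\mathrm{all}}$, we reach any configuration $(p,[i,j,b,n])$.

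Every other reachable configuration arises from a reachable configuration with a main state by a partial traversal of one edge. This sends at most $K$ further letters $\#$. Hence $\Reach_{M_E}=\Reach_{M_E}(B)$, where $B$ is the set of words with at most $h+2K$ occurrences of $\#$. This language is regular and bounded.
\end{proof}

Since the channels are empty in $q_f$, reaching this control state is the same as reaching $(q_f,\emp)$. Theorem~\ref{thm:three} follows.

\begin{cor}
With three channels, it is not semi-decidable whether a given machine is $\LL$-boundable for a given $\LL$. Moreover, some boundable machine with three channels is not flattable.
\end{cor}
\begin{proof}
Given a semi-decision procedure, we could search for a suitable $\LL$ for a boundable machine and then apply Theorem~\ref{thm:bfs}. This contradicts Theorem~\ref{thm:three}.

For the second claim, take an unsolvable $E$. Then $(p,[0,j,j,n])$ is reachable in $M_E$ if and only if $n<j^2$. This relation is not Presburger-definable. By Lemma~\ref{lem:eq}, the set $\Reach_{M_E}$ is not semi-linear, and Theorem~\ref{thm:flat} shows that $M_E$ is not flattable.
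\end{proof}

\begin{rem}
In a VASS, non-reachability is always certified by a semi-linear inductive invariant \cite{Ler11}. For boundable machines, Theorem~\ref{thm:three} rules out every sound and complete system of checkable certificates, because reachability itself is semi-decidable.
\end{rem}

\section{Conclusion and Perspectives}\label{sec:concl}

A class of input-languages can make reachability decidable for all FIFO machines only if each of its members is bounded. The hypothesis of \cite{BFS22} is therefore necessary, also outside the regular languages. For boundable machines, the enumeration strategy suggested there can be turned into an algorithm exactly up to two channels (see Table~\ref{tab}). In that range, it captures the same machines as flattening.

\begin{table}[h]
\caption{Boundable FIFO machines (D stands for decidable, U for undecidable).}\label{tab}
\medskip
\centering
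\begin{tabular}{lcc}
\toprule
&\bfseries At most two channels&\bfseries Three or more channels\\
\midrule
Reachability&D&U\\
$\LL$-boundability, for given $\LL$&D&U\\
Boundable implies flattable&yes&no\\
\bottomrule
\end{tabular}
\end{table}

Our results leave the following questions open.
\begin{itemize}
\item We do not know whether four channels are needed in Theorem~\ref{thm:main}. Is there a non-bounded language for which reachability is decidable with one channel? The prefixes of the Fibonacci word are a first case to study.
\item The proof of Theorem~\ref{thm:main} needs the two channels of each pair to share a language. What happens when the channels are assigned unrelated non-bounded languages?
\item Among the bounded languages outside Corollary~\ref{cor:dich}, which ones give a decidable problem? An example is $\{a^{2^n}\mid n\in\N\}$.
\end{itemize}

\end{document}
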